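\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Multiplicative functions over $\F_q{[t]}$]{A short proof of the
Matom\"aki--Radziwi\l\l\ and two-point Elliott theorems in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman, Mangerel and Ter\"av\"ainen proved the Matom\"aki--Radziwi\l\l\ theorem
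and the two-point logarithmic Elliott conjecture over $\F_q[t]$ for every fixed
$q$. We give a short proof of both results, and of the accompanying variance bound
in arithmetic progressions. The Riemann hypothesis for Hayes characters is the only
deep input. The correlation theorem is obtained without a Fourier uniformity
estimate for multiplicative functions: we show that the translates of a
non-pretentious function are orthogonal, and apply Bessel's inequality. In the
variance bounds, the term $N^{-1/18+o(1)}$ improves to $N^{-1/4}$.
\end{abstract}

\maketitle

\section{Introduction and Results}

Over the integers, Matom\"aki and Radziwi\l\l~\cite{MR} proved that a bounded real
multiplicative function has nearly the same average on almost every short interval
as on a long one. Their theorem was extended to short exponential sums
in~\cite{MRT}, and Tao~\cite{Tao} used that extension to prove the two-point
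logarithmic Elliott conjecture. See~\cite{Sound} for an exposition,
\cite{HR},~\cite{Pil} for stronger bounds for the Liouville function, and the
preprint~\cite{OAI} for unweighted averages.

Klurman, Mangerel and Ter\"av\"ainen~\cite{KMT} established the analogues
of~\cite{MR},~\cite{MRT} and~\cite{Tao} over $\F_q[t]$, with $q$ a fixed prime
power. The purpose of this paper is to reach their main theorems by a much shorter
route.

Write $\M$ and $\PP$ for the monic and the monic irreducible polynomials, with
subscripts restricting the degree. Put $|G|=q^{\deg G}$ and
$e_\theta(G)=e^{2\pi i\theta\deg G}$. Let $\U$ be the closed unit disc, and let $\E$
denote an average over a finite set. A \emph{short interval character} of length at
most $\nu$ is a character of the multiplicative group $1+t^{-1}\F_q[[t^{-1}]]$
modulo $t^{-\nu-1}$, evaluated at $G/t^{\deg G}$. For multiplicative
$f,g\colon\M\to\U$, set
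\[
\mathbb{D}(f,g;N)^2=\sum_{P\in\PP_{\le N}}\frac{1-\Re f(P)\overline{g(P)}}{|P|},
\qquad
\D_f(g;N)=\min_{\theta\in[0,1]}\mathbb{D}(f,ge_\theta;N)^2 .
\]
The first result concerns the short intervals
$I_H(G_0)=\{G\in\M:\deg(G-G_0)<H\}$.

\begin{thm}[Matom\"aki--Radziwi\l\l\ theorem]\label{thm:MR}
Let $2\le H\le N$ and let $f\colon\M\to\U$ be multiplicative. Let $\xi_1$ minimize
$\D_f(\xi;N)$ among the short interval characters of length at most $N-H$. Then
\[
\E_{G_0\in\M_N}\Big|\E_{G\in I_H(G_0)}f(G)
-\xi_1(G_0)\,\E_{G\in\M_N}f(G)\overline{\xi_1(G)}\Big|^2
\ll\frac{\log H}{H}+N^{-1/4}.
\]
If $f$ is real-valued, the bound also holds when the minimum is taken over real
characters only. For odd $q$ this means that $\xi_1=1$.
\end{thm}

The same argument applies to residue classes.

\begin{thm}[Variance in arithmetic progressions]\label{thm:AP}
Let $2\le H\le N$, let $Q\in\M_{N-H}$, and let $f\colon\M\to\U$ be multiplicative.
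Let $\chi_1$ minimize $\D_f(\chi;N)$ among the Dirichlet characters modulo $Q$. Then
\[
\sum_{\substack{A\bmod Q\\(A,Q)=1}}
\Big|\sum_{\substack{G\in\M_N\\G\equiv A\bmod Q}}f(G)
-\frac{\chi_1(A)}{\phi(Q)}\sum_{G\in\M_N}f(G)\overline{\chi_1(G)}\Big|^2
\ll\Big(\frac{\log H}{H}+N^{-1/4}\Big)\frac{q^{2N}}{|Q|}.
\]
\end{thm}

Our principal goal is the correlation theorem.

\begin{thm}[Two-point logarithmic Elliott conjecture]\label{thm:Ell}
Fix $A\in\M$ and $B\in\F_q[t]\setminus\{0\}$, and let $f_1,f_2\colon\M\to\U$ be
multiplicative. Suppose that for every fixed $W\ge1$,
\begin{equation}\label{eq:np}
\min_{Q\in\M_{\le W}}\ \min_{\psi\bmod Q}\
\min_{\xi\textnormal{ of length}\,\le N}\D_{f_1}(\psi\xi;N)\to\infty
\qquad(N\to\infty).
\end{equation}
Then
\[
\frac1N\sum_{G\in\M_{\le N}}\frac{f_1(G)f_2(AG+B)}{|G|}\to0\qquad(N\to\infty).
\]
If $f_1$ is real-valued and $q$ is odd, then \eqref{eq:np} may be replaced by
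\begin{equation}\label{eq:npreal}
\min_{Q\in\M_{\le W}}\ \min_{\psi\bmod Q}\ \min_{\theta\in\{0,1/2\}}
\mathbb{D}(f_1,\psi e_\theta;N)\to\infty\qquad(N\to\infty).
\end{equation}
\end{thm}

\textbf{Remarks.}
\begin{itemize}
\item Theorem~\ref{thm:Ell} is \cite[Theorem 1.4]{KMT}. Theorems~\ref{thm:MR}
and~\ref{thm:AP} sharpen \cite[Theorems 1.1, 6.1 and 1.2]{KMT}, which have
$N^{-1/18+o(1)}$ in place of $N^{-1/4}$ and assume $H\le N-N^{3/4}$.

\item Our $\xi_1$ is the character called $\chi_1^*$ in \cite[Theorem 6.1]{KMT}.
The factor $\xi_1(G_0)$ does not appear in that statement or in
\cite[Theorem 1.1(ii)]{KMT}. It is implicit in the use of orthogonality there, and
taking $f$ to be a nontrivial short interval character shows that it is necessary.

\item We do not reprove the quantitative exponential sum bounds of
\cite[Section 7]{KMT}, since our proof has no use for them. Nor do we revisit the
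application to K\'atai's conjecture.
\end{itemize}

\subsection{Proof ideas}
The proof of Theorem~\ref{thm:Ell} in~\cite{KMT} has four stages: a variance bound,
a uniform bound for short exponential sums of $f_1$, an entropy decrement argument,
and a circle method argument that rests on a Selberg sieve bound for
$P_1+P_2=P_3+P_4$. We shorten the first and third stages, and replace the other two
by a soft Hilbert space argument.

For the variance we must bound a mean square of character sums. We keep the idea
of~\cite{MR} that a character whose prime sum is large at one scale usually has a
large prime sum at the next scale too. We apply it without first restricting $f$ to
polynomials of typical factorization, and the Riemann hypothesis shows at once that
only $O(q^{\sqrt N})$ characters survive. The change is in the treatment of these
survivors. In~\cite{KMT} it takes a further Ramar\'e decomposition, a further
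division of the characters into two classes, a large values estimate by moments, a
Hal\'asz--Montgomery inequality over all monic polynomials, and a Hal\'asz theorem
with Ramar\'e weights, which needs a count of smooth polynomials. We use the
identity $\deg=1*\Lambda$ and the triangle inequality instead, much as in the
pretentious large sieve of Granville, Harper and Soundararajan~\cite{GHS}. The same
identity gives in a few lines the weak form of Hal\'asz's theorem that we need
(compare~\cite{GHSff}).

For the correlations, let $c(B)$ be a generalized limit of the averages in
Theorem~\ref{thm:Ell}. Entropy gives $c(PB)\approx f_1(P)f_2(P)c(B)$ for most primes
$P$. Over the integers this relation is due to Tao and Ter\"av\"ainen~\cite{TT},
building on~\cite{Tao}; Frantzikinakis and Host~\cite{FH} used a similar identity to
study spectra. We follow the conditional entropy argument of~\cite{TT}, with
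Pinsker's inequality applied to one prime at a time (compare~\cite{TaoNotes}).
Because short intervals are cosets of subgroups, it has no error terms.

The main saving comes from using this relation twice. We first apply it to the pair
$(\overline{f_1},f_1)$. The unknown phase $f_1(P)f_2(P)$ is then absent, so the only
exponential sum that arises is the unweighted sum over primes, and pointwise decay
of this sum at irrational frequencies is enough. Each rational frequency is handled
by the variance bound, with no uniformity required. It follows that the translates
of $f_1$ are orthogonal. Bessel's inequality now gives $c(PB)\to0$, and the relation
for $(f_1,f_2)$ forces $c(B)=0$.

Apart from the prime polynomial theorem and the Riemann hypothesis~\eqref{eq:RH}, we
quote only textbook results, namely Bochner's theorem and the inequalities of Shannon
and Pinsker. No result of~\cite{KMT} is used.

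\subsection{Structure of the Paper}
Section~\ref{sec:not} fixes notation. Sections~\ref{sec:pre1} and~\ref{sec:pre2}
contain the lemmas on sums over primes and over monic polynomials, respectively.
Theorems~\ref{thm:MR} and~\ref{thm:AP} are proved together in
Section~\ref{sec:var}, and Theorem~\ref{thm:Ell} in Section~\ref{sec:ell}.

\section{Notation}\label{sec:not}

Implied constants may depend on $q$. The letter $P$ denotes an element of $\PP$,
and $\Lambda,\mu,\phi,v_P$ have their usual meanings. Multiplicative functions
satisfy $f(1)=1$. Functions given only on $\M$ are extended by zero to $\F_q[t]$.
We use freely the prime polynomial theorem, in the forms
\[
\sum_{G\in\M_d}\Lambda(G)=q^d,\qquad
\frac{|\PP_d|}{q^d}=\frac1d+O(q^{-d/2}),\qquad
\sum_{\deg P\le x}\frac1{|P|}=\log x+O(1)\quad(x\ge1),
\]
and the fact that the multiples of $D$ have density at most $1/|D|$ in every $\M_m$.

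For $\alpha\in\F_q((1/t))$ with coefficient $a_{-1}$ at $t^{-1}$, put
$e_\F(\alpha)=\exp(2\pi i\operatorname{tr}_{\F_q/\F_p}(a_{-1})/p)$, where $p$ is the
characteristic. The pairing $e_\F(G\alpha)$ identifies the dual of the additive group
$\F_q[t]$ with $\mathbb{T}=\F_q((1/t))/\F_q[t]$. We call $\alpha$ \emph{rational} if
it lies in $\F_q(t)$.

For $Q\in\M$ and $\nu\ge0$, let $\X=\X_{Q,\nu}$ be the group of \emph{Hayes
characters} $\psi\xi$, where $\psi$ is a Dirichlet character modulo $Q$ and $\xi$ is
a short interval character of length at most $\nu$. We always write
\[
n=\deg Q+\nu,\qquad \rho=\phi(Q)/|Q|.
\]
The group $\X$ is dual to the group of $\phi(Q)q^\nu$ classes obtained by fixing an
invertible residue modulo $Q$ and the $\nu$ coefficients after the leading one.
If $\deg Q\le N$ and $N\ge2$, then
\begin{equation}\label{eq:rho}
\rho\ge(1-1/N)^N\prod_{|P|\le N}(1-1/|P|)\gg1/\log N.
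\end{equation}

For $b\colon\M\to\mathbb{C}$, $u\colon\X\to\mathbb{C}$ and $\Xi\subseteq\X$, set
\[
\widehat b_m(\chi)=\E_{G\in\M_m}b(G)\overline{\chi(G)},\qquad
\|u\|_\Xi=\Big(\sum_{\chi\in\Xi}|u(\chi)|^2\Big)^{1/2}.
\]
In Sections~\ref{sec:pre1}--\ref{sec:var}, $f\colon\M\to\U$ is multiplicative and
\[
F_m=\widehat f_m,\qquad
S_d(\chi)=q^{-d}\sum_{P\in\PP_d}f(P)\overline{\chi(P)}.
\]
Thus $|F_m|\le1$, $|dS_d|\le1$, and
\begin{equation}\label{eq:D}
\D_f(\chi;N)=\log N-\max_{|w|=1}\Re\sum_{d\le N}S_d(\chi)w^d+O(1).
\end{equation}

\section{Preliminaries I: Hayes Characters and Sums over Primes}\label{sec:pre1}

If $m\ge n$, each class contains exactly $q^{m-n}$ elements of $\M_m$. The
characters in $\X$ are then orthogonal on $\M_m$, with mean square $\rho$, and
Bessel's inequality gives
\begin{equation}\label{eq:mvt}
\|\widehat b_m\|_\X^2\le\rho\,\E_{G\in\M_m}|b(G)|^2\qquad(m\ge n).
\end{equation}
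We use Weil's Riemann hypothesis in the form given by Rhin~\cite[Theorem 3]{Rhin}:
for non-principal $\chi\in\X$ and $d\ge1$,
\begin{equation}\label{eq:RH}
\big|\E_{G\in\M_d}\Lambda(G)\chi(G)\big|\le nq^{-d/2}.
\end{equation}
We record three standard consequences, with proofs.

\begin{lem}[Hal\'asz--Montgomery inequality]\label{lem:HM}
For $\Xi\subseteq\X$ and $d\ge1$ we have $\|dS_d\|_\Xi^2\le1+n|\Xi|q^{-d/2}$.
\end{lem}

\begin{proof}
Let $c_\chi=dS_d(\chi)$ and $T=\sum_{\chi\in\Xi}|c_\chi|^2$. Expanding one factor
$c_\chi$ gives $T\le\E_{G\in\M_d}\Lambda(G)|\sum_{\chi\in\Xi}c_\chi\chi(G)|$. By
Cauchy--Schwarz and~\eqref{eq:RH},
\[
T^2\le\E_{G\in\M_d}\Lambda(G)\Big|\sum_{\chi\in\Xi}c_\chi\chi(G)\Big|^2
\le T+nq^{-d/2}\Big(\sum_{\chi\in\Xi}|c_\chi|\Big)^2
\le T\big(1+n|\Xi|q^{-d/2}\big).\qedhere
\]
\end{proof}

The next lemma is modelled on the work of Balog, Granville and
Soundararajan~\cite{BGS}.

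\begin{lem}[Repulsion]\label{lem:rep}
If $n\le2N$ and $\chi,\chi'\in\X$ are distinct, then
\[
\max\{\D_f(\chi;N),\D_f(\chi';N)\}\ge\tfrac27\log N-O(1).
\]
\end{lem}

\begin{proof}
We may take $N$ large. Lemma~\ref{lem:HM} and Cauchy--Schwarz give
$|S_d(\chi)|+|S_d(\chi')|\le\sqrt2/d+O(Nq^{-d/2})$. Use this for $d>2\log_qN$, and
the trivial bound $2/d$ for smaller $d$. By~\eqref{eq:D},
\[
\D_f(\chi;N)+\D_f(\chi';N)\ge(2-\sqrt2)\log N-O(\log\log N),
\]
and $2-\sqrt2>4/7$.
\end{proof}

The third consequence is a qualitative form of an estimate of Hayes~\cite{Hayes}.

\begin{lem}[Equidistribution of primes]\label{lem:vin}
If $\alpha$ is irrational, then $\E_{P\in\PP_d}e_\F(P\alpha)\to0$ as $d\to\infty$.
\end{lem}

\begin{proof}
Let $k=\lfloor d/2\rfloor$. By linear algebra there is $Q\in\M_{\le k}$ for which the
coefficients of $t^{-1},\dots,t^{-k}$ in $Q\alpha$ vanish. After cancelling a common
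factor, we get $\alpha=a/Q+\beta$ with $(a,Q)=1$ and $\deg\beta<-k-\deg Q$. Since
$\alpha$ is irrational, each $Q$ occurs for only finitely many $d$. Hence
$\phi(Q)\to\infty$.

Put $\nu=d-k-\deg Q\ge0$. For $G\in\M_d$, the value $e_\F(G\beta)$ depends only on
the $\nu$ coefficients after the leading one. So for $G\in\M_d$ coprime to $Q$,
\[
e_\F(G\alpha)=\sum_{\chi\in\X_{Q,\nu}}c_\chi\chi(G),\qquad
\sum_\chi|c_\chi|^2=1,\qquad \sum_\chi|c_\chi|\le q^{(d-k)/2}.
\]
The sum of $e_\F(Ga/Q)$ over the invertible residues modulo $Q$ is $\mu(Q)$, so the
coefficient of the principal character has modulus at most $1/\phi(Q)$. The
polynomials not coprime to $Q$ contribute at most $d$ to $\sum_{G\in\M_d}\Lambda(G)$.
Therefore~\eqref{eq:RH} gives
\[
\big|\E_{G\in\M_d}\Lambda(G)e_\F(G\alpha)\big|\le1/\phi(Q)+dq^{-k/2}+dq^{-d}\to0.
\]
Proper prime powers contribute $o(1)$ to the left side, and the lemma follows.
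\end{proof}

\section{Preliminaries II: Decompositions and Mean Values}\label{sec:pre2}

\subsection{Extracting a small prime}
The following two lemmas are simple versions of \cite[Lemmas 12 and 13]{MR}.

\begin{lem}[Ramar\'e's identity]\label{lem:ram}
Let $1\le y<z\le N$ and $n\le N$. There is a function $g\colon\M\to\U$ such that
\[
\Big\|F_N-\sum_{y<d\le z}S_d\,\widehat g_{N-d}\Big\|_\X^2\ll\rho\,(y/z+q^{-y}).
\]
\end{lem}

\begin{proof}
Let $\mathcal I$ be the set of primes with degree in $(y,z]$, and let $\omega(G)$
count those dividing $G$. Put $g=f/(1+\omega)$. The function inside the norm is
$\widehat b_N$, where
\[
b(G)=f(G)-\sum_{P\in\mathcal I,\ P\mid G}f(P)g(G/P).
\]
We have $|b|\le2$, since $1+\omega(G/P)\ge\omega(G)$. Moreover $b(G)=0$ unless
$\omega(G)=0$ or $P^2\mid G$ for some $P\in\mathcal I$. The second event has density
$O(q^{-y})$. The indicator $s$ of the first is completely multiplicative, so
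\[
N\,\E_{G\in\M_N}s(G)=q^{-N}\sum_{DG\in\M_N}\Lambda(D)s(D)s(G)
\le\sum_{G\in\M_{\le N}}\frac{s(G)}{|G|}
\le\prod_{P\in\PP_{\le N}\setminus\mathcal I}\Big(1-\frac1{|P|}\Big)^{-1}.
\]
The product is $O(Ny/z)$. Now apply~\eqref{eq:mvt}.
\end{proof}

\begin{lem}[A moment bound]\label{lem:mom}
If $g\colon\M\to\U$ and $m+\ell r\ge n$, then
$\|S_r^\ell\,\widehat g_m\|_\X^2\le\rho\,(2\ell)!$.
\end{lem}

\begin{proof}
We have $S_r^\ell\,\widehat g_m=\widehat b_{m+\ell r}$ with
$|b(G)|\le\#\{P\in\PP_r:P\mid G\}^\ell$. The mean square of $b$ is therefore at most
\[
\sum_{P_1,\dots,P_{2\ell}\in\PP_r}\frac1{|\operatorname{lcm}(P_1,\dots,P_{2\ell})|}.
\]
The prime $P_i$ either repeats one of at most $i-1$ earlier primes, or contributes a
new factor $1/|P_i|$. Since $\sum_{P\in\PP_r}1/|P|\le1$, summing over $P_i$ costs a
factor at most $i$. The sum is thus at most $(2\ell)!$, and we apply~\eqref{eq:mvt}.
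\end{proof}

\subsection{Extracting a large prime}

\begin{lem}[Chebyshev's identity]\label{lem:cheb}
For each $z\ge0$ there is a function $b$ such that, for all $m\ge1$,
\[
mF_m=\sum_{z<d\le m}dS_d\,F_{m-d}+\widehat b_m
\qquad\text{and}\qquad \E_{G\in\M_m}|b(G)|^2\ll(z+1)^2.
\]
\end{lem}

\begin{proof}
The identity holds with
\[
b(G)=f(G)\deg G-\sum_{P\mid G,\ \deg P>z}f(P)f(G/P)\deg P.
\]
On writing $\deg G=\sum_Pv_P(G)\deg P$, the terms with $v_P(G)=1$ and $\deg P>z$
cancel. Hence $|b(G)|\le3\sum_{D\in\mathcal R,\,D\mid G}\Lambda(D)$, where
$\mathcal R$ consists of the primes of degree at most $z$ and all proper prime
powers. Any two elements of $\mathcal R$ are coprime, or else one divides the other.
Expanding the square therefore gives
\[
\E_{G\in\M_m}|b(G)|^2\ll\Big(\sum_{D\in\mathcal R}\frac{\Lambda(D)}{|D|}\Big)^2
+\sum_{D\in\mathcal R}\frac{\Lambda(D)\deg D}{|D|}\ll(z+1)^2.\qedhere
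\]
\end{proof}

\begin{lem}[A weak Hal\'asz theorem]\label{lem:hal}
Let $\chi\in\X$ and $\eta=e^{-\D_f(\chi;N)}+1/N$. Then
$|F_m(\chi)|\ll\eta^{2/3}N/m$ for $1\le m\le N$.
\end{lem}

\begin{proof}
We omit the argument $\chi$ from $F_m$ and $S_d$. For $m\le N$, the number $F_m$ is
the coefficient of $w^m$ in
\[
\mathcal F(w)=\prod_{P\in\PP_{\le N}}\sum_{k\ge0}
f(P^k)\overline{\chi(P^k)}(w/q)^{k\deg P}.
\]
On $|w|=1$ we have $|\mathcal F(w)|\ll\exp(\Re\sum_{d\le N}S_dw^d)\ll\eta N$,
by~\eqref{eq:D}. Lemma~\ref{lem:cheb} with $z=0$ shows that $mF_m$ is, up to $O(1)$,
the coefficient of $w^m$ in $\mathcal F(w)\sum_{d\le N}dS_dw^d$. By Parseval's
identity,
\[
\sum_{m\le N}m^2|F_m|^2\ll(\eta N)^2N+N\ll\eta^2N^3.
\]
Let $T=\eta^{2/3}N\ge1$. Using $|F_j|\le1$ for $j\le T$ and Cauchy--Schwarz for
$j>T$, we get $\sum_{0\le j\le N}|F_j|\ll T+(\eta^2N^3/T)^{1/2}\ll T$. A second use
of Lemma~\ref{lem:cheb} gives $m|F_m|\le\sum_{0\le j<m}|F_j|+O(1)\ll T$.
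\end{proof}

\section{Variance in Short Intervals and in Progressions}\label{sec:var}

All three theorems rest on the following estimate.

\begin{prop}\label{prop:main}
Let $2\le H\le\sqrt N$ and $n\le N-H$. Suppose that $\Xi\subseteq\X$ and that
$\D_f(\chi;N)\ge M$ for all $\chi\in\Xi$. Then
\[
\|F_N\|_\Xi^2\ll\rho\,\frac{\log H}{H}+e^{-M}+\frac1N.
\]
\end{prop}

\begin{proof}
By~\eqref{eq:mvt}, we may assume that $H$ is large in terms of $q$. Define
\[
z_j=H^{4^{j-1}}\quad(j\ge1),\qquad y_1=200\log_qH,\qquad
y_j=z_j^{1/2}=z_{j-1}^2\quad(j\ge2),
\]
and
\[
\e_j=\frac{\log_qz_j}{y_j},\qquad \beta_j=12(\e_1+\dots+\e_{j-1})+3\e_j.
\]
Then $\e_1=1/200$ and, as $H$ is large, $\sum_{j\ge2}\e_j\le1/200$. In particular
$\beta_j\le1/8$ for every $j$. Let $J$ be the largest index with $z_J\le\sqrt N$. Put
$\EE_0=\X$ and
\[
\EE_j=\{\chi\in\X:|S_d(\chi)|>q^{-\beta_jd}\text{ for some }d\in(y_j,z_j]\}
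\qquad(1\le j\le J).
\]

\medskip\noindent\textbf{Step 1: characters outside $\EE_J$.}
Fix $1\le j\le J$, and take $g$ from Lemma~\ref{lem:ram} with $(y,z)=(y_j,z_j)$. We
claim that
\begin{equation}\label{eq:claim}
\|S_d\,\widehat g_{N-d}\|_{\EE_{j-1}\setminus\EE_j}\le\rho^{1/2}z_j^{-2}
\qquad(y_j<d\le z_j).
\end{equation}
For $j=1$ this follows from~\eqref{eq:mvt}, because $N-d\ge n$ and
$|S_d|\le q^{-3\e_1d}\le z_1^{-3}$ outside $\EE_1$.

Let $j\ge2$. For $r\in(y_{j-1},z_{j-1}]$, let $\Xi_r$ be the set of $\chi\notin\EE_j$
with $|S_r(\chi)|>q^{-\beta_{j-1}r}$, and put $\ell=\lceil d/r\rceil$. On $\Xi_r$ we
have $|S_d|\le q^{-\beta_jd+\beta_{j-1}\ell r}|S_r|^\ell$. Since $d\le\ell r\le d+r$,
Lemma~\ref{lem:mom} gives
\[
\|S_d\,\widehat g_{N-d}\|_{\Xi_r}
\le\rho^{1/2}q^{-(\beta_j-\beta_{j-1})d}\,q^r(2\ell)^\ell.
\]
Here $\beta_j-\beta_{j-1}=9\e_{j-1}+3\e_j$, while
\[
r\le d/z_{j-1}\le\e_{j-1}d,\qquad
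(2\ell)^\ell\le z_j^{2d/y_{j-1}}=q^{8\e_{j-1}d}.
\]
The norm is therefore at most $\rho^{1/2}q^{-3\e_jd}\le\rho^{1/2}z_j^{-3}$. There are
at most $z_j$ sets $\Xi_r$, and they cover $\EE_{j-1}\setminus\EE_j$. This
proves~\eqref{eq:claim}.

Sum~\eqref{eq:claim} over $d$ and use Lemma~\ref{lem:ram}, noting that
$q^{-y_j}\le1/z_j$. We find that
$\|F_N\|^2_{\EE_{j-1}\setminus\EE_j}\ll\rho y_j/z_j$. These sets cover
$\X\setminus\EE_J$, so
\[
\|F_N\|^2_{\X\setminus\EE_J}\ll\rho\sum_{j\ge1}\frac{y_j}{z_j}
\ll\rho\,\frac{\log H}{H}.
\]

\medskip\noindent\textbf{Step 2: the size of $\EE_J$.}
Write $z=z_J$, so that $N^{1/8}<z\le\sqrt N$. For $d>y_J$ we have
$q^{d/4}\ge z^{50}\ge2N$. If exactly $R$ characters satisfy $|S_d|>q^{-d/8}$, then
Lemma~\ref{lem:HM} gives $Rq^{-d/4}\le1+NRq^{-d/2}$, and hence $R\le2q^{d/4}$. Thus
$|\EE_J|\ll q^{z/4}$. Applying Lemma~\ref{lem:HM} to $\EE_J$ itself, we obtain
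\begin{equation}\label{eq:few}
\|dS_d\|_{\EE_J}\ll1\qquad\text{for all }d>z.
\end{equation}

\medskip\noindent\textbf{Step 3: characters in $\EE_J$.}
Let $\eta=e^{-M}+1/N$. For $\chi\in\Xi$ and $1\le m\le N$, Lemma~\ref{lem:hal} gives
$|F_m(\chi)|\le|F_m(\chi)|^{3/4}\ll\eta^{1/2}(N/m)^{3/4}$. Take norms in
Lemma~\ref{lem:cheb} with $m=N$, using~\eqref{eq:mvt} for $\widehat b_N$
and~\eqref{eq:few} for the sum. This yields
\[
N\|F_N\|_{\Xi\cap\EE_J}\ll z+\sum_{1\le m<N}\eta^{1/2}(N/m)^{3/4}\ll N\eta^{1/2}.
\]
Together with Step 1, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:MR} and~\ref{thm:AP}]
We may assume that $N\ge4$. Let $n=N-H$, and let $\chi_1$ minimize $\D_f(\chi;N)$
over $\X$. By Lemma~\ref{lem:rep},
\begin{equation}\label{eq:far}
\D_f(\chi;N)\ge\tfrac27\log N-O(1)\qquad\text{for all }\chi\ne\chi_1.
\end{equation}
Apply Proposition~\ref{prop:main} with $\min\{H,\lfloor\sqrt N\rfloor\}$ in place of
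$H$. Since $N^{-2/7}\ll\rho N^{-1/4}$ by~\eqref{eq:rho}, we get
\begin{equation}\label{eq:final}
\sum_{\chi\ne\chi_1}|F_N(\chi)|^2\ll\rho\Big(\frac{\log H}{H}+N^{-1/4}\Big).
\end{equation}
For $\X=\X_{Q,0}$, orthogonality shows that the variance in Theorem~\ref{thm:AP} is
$q^{2N}/\phi(Q)$ times the left side of~\eqref{eq:final}. That theorem follows.

For $\X=\X_{1,N-H}$, the classes in $\M_N$ are the intervals $I_H(G_0)$, so
\begin{equation}\label{eq:four}
\E_{G\in I_H(G_0)}f(G)=\sum_{\xi\in\X_{1,N-H}}F_N(\xi)\xi(G_0).
\end{equation}
By Parseval's identity, the variance in Theorem~\ref{thm:MR} equals the left side
of~\eqref{eq:final}.

Finally, suppose that $f$ is real-valued and that $\chi_1$ is a minimizer among the
real characters. Then~\eqref{eq:far} still holds. For real $\chi$, apply
Lemma~\ref{lem:rep} to $\chi$ and $\chi_1$. For non-real $\chi$, apply it to $\chi$
and $\overline\chi$, which have the same value of $\D_f$. When $q$ is odd, the group
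$\X_{1,N-H}$ has odd order, so its only real element is $1$.
\end{proof}

\section{Elliott's Conjecture}\label{sec:ell}

Fix a non-principal ultrafilter on $\mathbb N$. For bounded $u$, define
\[
\LL\,u(G)=\lim_N\frac1N\sum_{m\le N}\E_{G\in\M_m}u(G),
\]
the limit being taken along the ultrafilter. As the ultrafilter is arbitrary, it is
enough to prove that $\LL\,f_1(G)f_2(AG+B)=0$.

The functional $\LL$ is linear and positive, and it gives mass $1/|Q|$ to each
residue class modulo any $Q\in\M$. For $J\in\F_q[t]$ and $P\in\PP$, it satisfies
\begin{equation}\label{eq:inv}
\LL\,u(G+J)=\LL\,u(G),\qquad \LL\,u(PG)=\LL\,|P|1_{P\mid G}\,u(G).
\end{equation}
Indeed, $\M_m+J=\M_m$ for $m>\deg J$, and the multiples of $P$ in $\M_m$ form the set
$P\M_{m-\deg P}$.

For bounded sequences indexed by the primes, we write $x_P\approx x_P'$ if
\[
\frac1{\log K}\sum_{P\in\PP_{\le K}}\frac{|x_P-x_P'|}{|P|}\to0\qquad(K\to\infty).
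\]

\subsection{The Entropy Decrement Argument}
Finitely many functions of $G$, each with finite range, have a joint distribution
under $\LL$. We may therefore speak of their entropy $\He$ and mutual information
$\I$. We use the chain rule, subadditivity, and the fact that conditioning does not
increase entropy. We also use Pinsker's inequality: the $\ell^1$ distance between the
law of $(X,Y)$ and the product of its marginals is at most $\sqrt{2\,\I(X;Y)}$.
See~\cite{CT} for these facts.

\begin{prop}[Dilating the shift]\label{prop:ent}
Let $u,v\colon\M\to\U$ be multiplicative, let $A\in\M$, and put
$c(J)=\LL\,u(G)v(AG+J)$. Then $c(PB)\approx u(P)v(P)c(B)$ for every fixed $B\ne0$.
\end{prop}

\begin{proof}
Put $\Delta_P=\LL\,u(G)v(AG+PB)(|P|1_{P\mid G}-1)$. For $P\nmid A$, the event
$P\mid G(AG+B)$ has mass at most $2/|P|$. So~\eqref{eq:inv} and multiplicativity give
\[
\Delta_P=u(P)v(P)c(B)-c(PB)+O(1/|P|).
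\]
We show that $\Delta_P\approx0$ for arbitrary functions $u,v\colon\M\to\U$. Changing
$u$ and $v$ by at most $\e$ changes each $\Delta_P$ by $O(\e)$, so we may assume that
they have finite ranges.

Define $w(G)=\big(u(G),(v(AG+R))_{\deg R<\deg A}\big)$ and
\[
X_d=(w(G+J))_{\deg J\le d+\deg B},\qquad Y_P=G\bmod P,\qquad
Z_d=(Y_P)_{\deg P<d}.
\]
The variable $X_{d+1}$ consists of $q$ translates of $X_d$. Translating $G$ preserves
$\LL$ and merely permutes the values of $Z_{d+1}$. Hence
$\He(X_{d+1}\mid Z_{d+1})\le q\,\He(X_d\mid Z_{d+1})$. With
$h_d=q^{-d}\,\He(X_d\mid Z_d)$ and $Y=(Y_P)_{P\in\PP_d}$, it follows that
\begin{align*}
q^d(h_d-h_{d+1})&\ge\He(X_d\mid Z_d)-\He(X_d\mid Y,Z_d)
=\He(Y\mid Z_d)-\He(Y\mid X_d,Z_d)\\
&\ge\sum_{P\in\PP_d}\big(\He(Y_P)-\He(Y_P\mid X_d)\big)
=\sum_{P\in\PP_d}\I(X_d;Y_P).
\end{align*}
The second inequality uses the independence of the $Y_P$, which is the Chinese
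remainder theorem.

Let $P\in\PP_d$. For $\deg J<d$, the product $u(G+J)v(A(G+J)+PB)$ is a function
$\Phi(X_d,J)$ of $X_d$ and $J$, as one sees on dividing $PB$ by $A$ with remainder.
Regard $Y_P$ as a polynomial of degree less than $d$, so that $P\mid G+J$ exactly
when $J=-Y_P$. Replacing $G$ by $G+J$ in $\Delta_P$ and averaging over $J$, we get
\[
\Delta_P=\LL\,\Phi(X_d,-Y_P)-\E_{\deg J<d}\,\LL\,\Phi(X_d,J).
\]
Since $Y_P$ is uniform and $|\Phi|\le1$, Pinsker's inequality gives
$|\Delta_P|^2\le2\,\I(X_d;Y_P)$. Summing over $P$ and telescoping in $d$ yields
$\sum_P|\Delta_P|^2/|P|\le2h_1<\infty$. By Cauchy--Schwarz, $\Delta_P\approx0$.
\end{proof}

\subsection{The Spectral Measure}
Let $\gamma(J)=\LL\,\overline{f_1(G)}f_1(G+J)$. By~\eqref{eq:inv},
\begin{equation}\label{eq:gram}
\gamma(J-J')=\LL\,f_1(G+J)\overline{f_1(G+J')},
\end{equation}
so $\gamma$ is positive definite on $\F_q[t]$. Bochner's theorem provides a finite
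positive measure $\sigma$ on $\mathbb T$ such that
$\gamma(J)=\int e_\F(J\alpha)\,d\sigma(\alpha)$ for all $J$.

\begin{lem}[No rational atoms]\label{lem:atom}
If $f_1$ satisfies~\eqref{eq:np}, then $\sigma(\{\alpha\})=0$ for every rational
$\alpha$.
\end{lem}

\begin{proof}
Write $\alpha=a/Q$ with $Q\in\M$. For every $H\ge2$, \eqref{eq:gram} gives
\begin{equation}\label{eq:atom}
\sigma(\{\alpha\})\le\int\big|\E_{\deg J<H}\,e_\F(J(\beta-\alpha))\big|^2d\sigma(\beta)
=\LL\,\big|\E_{G'\in I_H(G)}f_1(G')e_\F(-G'\alpha)\big|^2.
\end{equation}

Call a multiplicative $g\colon\M\to\U$ \emph{admissible} if it agrees with some
Dirichlet character modulo $Q$ at all primes not dividing $Q$. The linear span of the
admissible functions is an algebra containing $1$. Let $P^k\,\|\,Q$ with $k\ge1$. The
algebra contains $1_{v_P(G)\le j}$ for all $j\ge0$, and hence $1_{P^k\mid G}$. For
$0\le j<k$ and $\psi$ modulo $P^{k-j}$, it also contains
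$1_{v_P(G)=j}\,\psi(G/P^{v_P(G)})$. These functions span all functions of
$G\bmod P^k$. By the Chinese remainder theorem, $e_\F(-G\alpha)$ is therefore a finite
linear combination of admissible functions.

If $g$ is admissible, then~\eqref{eq:np} shows that $\D_{f_1g}(\xi;m)\to\infty$ as
$m\to\infty$, uniformly for $\xi\in\X_{1,m-H}$. By~\eqref{eq:four} and
Proposition~\ref{prop:main} with $\Xi=\X_{1,m-H}$,
\[
\limsup_{m\to\infty}\,\E_{G\in\M_m}\big|\E_{G'\in I_H(G)}f_1(G')g(G')\big|^2
\ll\frac{\log H}{H}.
\]
So the right side of~\eqref{eq:atom} is $O_\alpha((\log H)/H)$. Let $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ell}]
Assume~\eqref{eq:np}. Suppose first that $\sum_P(1-|f_i(P)|)/|P|=\infty$ for some
$i\in\{1,2\}$. Then Lemma~\ref{lem:hal}, applied to $|f_i|$ with $\chi=1$, gives
$\E_{G\in\M_N}|f_i(G)|\to0$. The theorem follows in this case, because
$G\mapsto AG+B$ maps $\M_N$ injectively into $\M_{N+\deg A}$ for large $N$. We may
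thus assume that $|f_1(P)|\approx|f_2(P)|\approx1$.

Let $J\ne0$. Proposition~\ref{prop:ent} with $(u,v,A)=(\overline{f_1},f_1,1)$ gives
$\gamma(PJ)\approx\gamma(J)$. Hence
\[
\gamma(J)=\lim_{K\to\infty}\int_{\mathbb T}\frac1{\log K}
\sum_{P\in\PP_{\le K}}\frac{e_\F(PJ\alpha)}{|P|}\,d\sigma(\alpha).
\]
The integrand is bounded, and by Lemma~\ref{lem:vin} it tends to $0$ at every
irrational $\alpha$. The rationals are countable, so they are $\sigma$-null by
Lemma~\ref{lem:atom}. Dominated convergence gives $\gamma(J)=0$.

By~\eqref{eq:gram}, the translates of $f_1$ are therefore pairwise orthogonal for the
semi-inner product $\LL\,u\overline v$, and they have norm at most $1$. Let
$c(J)=\LL\,f_1(G)f_2(AG+J)$. Since $c(AJ+R)=\LL\,f_1(G-J)f_2(AG+R)$, Bessel's
inequality gives $\sum_J|c(AJ+R)|^2\le1$ for each of the $|A|$ remainders $R$. In
particular, $c(PB)\to0$ as $\deg P\to\infty$. On the other hand,
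Proposition~\ref{prop:ent} with $(u,v)=(f_1,f_2)$ gives $|c(PB)|\approx|c(B)|$. Thus
$c(B)=0$, as required.

It remains to show that~\eqref{eq:npreal} implies~\eqref{eq:np} when $f_1$ is
real-valued and $q$ is odd. If~\eqref{eq:np} fails, then for infinitely many $N$ there
are $\theta$ and $\chi=\psi\xi\in\X_{Q,N}$ with $\deg Q=O(1)$ and
$\mathbb D(f_1,\chi e_\theta;N)=O(1)$. Here and below, the implied constants may
depend on $f_1$. As $\D_{f_1}(\overline\chi;N)=\D_{f_1}(\chi;N)$,
Lemma~\ref{lem:rep} forces $\chi=\overline\chi$ for large $N$. Then $\psi$ is real,
and $\xi=1$ because $\xi$ has odd order. For $P\in\PP_d$ we now have
\[
1-f_1(P)\psi(P)\cos(2\pi\theta d)\ge1-|\cos(2\pi\theta d)|
\ge\tfrac14\big(1-\cos(4\pi\theta d)\big),
\]
so $\sum_{d\le N}(1-\cos(4\pi\theta d))/d=O(1)$. Let $\delta$ be the distance from
$2\theta$ to the nearest integer. If $\delta>1/N$, partial summation shows that the
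range $1/\delta<d\le N$ contributes $\log(\delta N)+O(1)$ to this sum. Hence
$\delta\ll1/N$. Moving $\theta$ to the nearest element of $\frac12\mathbb Z$ changes
$\mathbb D(f_1,\psi e_\theta;N)^2$ by $O(\delta N)=O(1)$, so~\eqref{eq:npreal} fails
as well.
\end{proof}

\end{document}
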